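# Non-free sections of Fano fibrations: a short proof by fixing points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lehmann, Riedl and Tanimoto proved that non-free sections of large degree of a complex Fano fibration come from varieties with Fujita invariant at least 1, and that a bounded family of such varieties accounts for them. We give short proofs of both theorems in full. The varieties are found by fixing points on the sections and applying the pigeonhole principle.

## 1. Introduction

We work over $\mathbb C$. Let $B$ be a smooth projective curve of genus $g$ with generic point $\eta$. Let $\pi:X\to B$ be a Fano fibration: $X$ is smooth and projective, and $X_\eta$ is a geometrically integral Fano variety of dimension $n\ge1$. Put $L=-K_{X/B}$. Pull-backs of divisors from $X$ keep their names.

A section $C$ of a smooth projective $B$-variety $W$ is *free* ("relatively free" in [LRT]) if its normal bundle $T_{W/B}|_C$ is globally generated and has $H^1=0$.

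Call a projective variety $W$ with a morphism to $X$ *admissible* if the morphism is generically finite onto its image and $W_\eta$ is geometrically integral of positive dimension. For a resolution $\widetilde W$, put
$$a(W)=\min\{\tau: K_{\widetilde W_\eta}+\tau L\text{ is pseudo-effective}\},\qquad \kappa_L(W)=\kappa(\widetilde W_\eta,\,K_{\widetilde W_\eta}+L).$$
The first number is the *Fujita invariant*. Both are independent of the resolution, and $a(X)=1$. Since $L$ is big on $\widetilde W_\eta$,
$$\kappa_L(W)=0\ \Longrightarrow\ a(W)=1. \tag{1}$$

**Theorem 1** ([LRT, Theorem 1.3]). *There are constants $\xi,T_0$, depending only on $\pi$, with the following property. Let $M$ be an irreducible component of $\operatorname{Sec}(X/B)$ parametrizing non-free sections $C$ with $L\cdot C\ge\xi$.*

1. *If these sections sweep out $\mathcal Y\ne X$, then $a(\mathcal Y)\ge1$.*
2. *Otherwise, let $\mathcal Y\to X$ be the finite part of the Stein factorization of the evaluation map. Then $a(\mathcal Y)=1$. Moreover, there is a dominant rational $B$-map $\phi:\mathcal Y\dashrightarrow\mathcal Z$ with connected fibres and $\dim\mathcal Z\ge2$ such that the following holds. Let $C'$ be the section of $\mathcal Y$ given by a general member of $M$. Let $\mathcal W'$ be the component of $\overline{\phi^{-1}(\phi(C'))}$ that dominates $\phi(C')$. There is a resolution $\mathcal W\to\mathcal W'$, whose inverse is defined at some point of $C'$, such that:*
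   - (a) $a(\mathcal W)=1$;
   - (b) $\kappa_L(\mathcal W)=0$;
   - (c) *a general deformation of the strict transform of $C'$ is free in $\mathcal W$;*
   - (d) *these deformations give a locus of codimension at most $T_0$ in $M$.*

In part 2, $\mathcal Y$ is the normalization of $X$ in the algebraic closure of $\mathbb C(X)$ inside $\mathbb C(M_{\rm red}\times B)$.

**Theorem 2** ([LRT, Theorem 1.7]).

1. *There is a closed set $\mathcal R\subsetneq X$ containing all sections parametrized by non-dominant components of $\operatorname{Sec}(X/B)$.*
2. *There are a constant $\xi$, a closed set $\mathcal V\subsetneq X$, and a bounded family of smooth admissible varieties $\mathcal Y_\sigma\to X$ with $\dim\mathcal Y_\sigma<\dim X$, $a(\mathcal Y_\sigma)=1$ and $\kappa_L(\mathcal Y_\sigma)=0$, with the following property. If the general member $C$ of a component of $\operatorname{Sec}(X/B)$ is non-free and $L\cdot C\ge\xi$, then either $C\subset\mathcal V$ or $C$ is the image of a free section of some $\mathcal Y_\sigma$.*

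### Previous work

Lehmann and Tanimoto treated rational curves [LT19] and del Pezzo fibrations [LT22, LT24]. To my knowledge, the only proof of the general theorems is that of Lehmann, Riedl and Tanimoto [LRT]. Their sequel [LRT2] adapts it to spaces of morphisms and keeps the same structure.

For Theorem 1, they establish a Grauert–Mülich theorem for sections, use it to construct foliations, and integrate these by the theorem of Campana and Păun. They compute the Fujita invariant using Fujita's spectrum conjecture and a cone theorem for nef curves, both of which rest on Birkar's boundedness theorems. Part (b) needs a further argument with the canonical bundle formula and the effective Iitaka theorem of Hacon and Xu. For Theorem 2, they also construct spaces of twists over Hurwitz stacks, prove a local-to-global principle, and apply Birkar's boundedness of Fano type fibrations.

### What is new

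The statements are those of [LRT]; the contribution is the proof. Theorem 1 follows from three short arguments.

- If a large family of sections passes through many general points of $W$, then $\kappa_L(W)\le0$. The proof counts the points where two sections meet (Lemma 2).
- Fixing points one at a time produces such a subfamily in bounded codimension (Proposition 3).
- One adjunction computation then gives all the Fujita invariants and the map $\phi$ (Lemma 4).

Beyond textbook material, Theorem 1 uses only the Hacon–Xu theorem, which [LRT] also uses, and the semipositivity of direct images over a curve. It needs no stability theory, no foliations, and none of Birkar's boundedness theorems for Fano varieties. Theorem 2 needs one more lemma and three further published results, stated in §5. It needs no twists and no Hurwitz stacks.

No result of [LRT] is used, and their auxiliary theorems on stability and twists are not reproved.

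Several ideas are borrowed. Using effective Iitaka fibrations to limit the number of general points on a section is due to [LRT, §9.4], and the final deformation argument follows [LRT, §10]. Loci swept out by sections through general points appear in [LT22, LT24]. Lemma 4 is an elementary relative of [LTT, Proposition 4.1] and of results in [LT17, §4]. Lemma 6 adapts a method of Jiang [Jia] and Birkar [Bir] for bounding volumes.

## 2. Preliminaries

### Families of sections

A *family of sections* of a projective $B$-variety $W$ is a smooth irreducible locally closed subvariety $N\subset\operatorname{Sec}(W/B)$. We write $C$ for a member. To *shrink* a variety is to replace it by a dense open subset.

The family *sweeps out* the closure of the union of its members. It *passes through $s$ general points* of $W$ if the evaluation map $N\times B^s\to W^s$ is dominant. For $s=1$ we call it *dominant*.

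A rational map from $N\times B$ to a projective variety is defined outside codimension two, so it becomes a morphism after shrinking $N$. Thus a dominant family lifts, after shrinking, to any resolution $\widetilde W$ of $W$. In that case $\widetilde W\to B$ has a section, hence connected fibres, and $W_\eta$ is geometrically integral.

Freeness is an open condition. By deformation theory [Kol96, §I.2], every component $M$ of $\operatorname{Sec}(X/B)$ satisfies
$$\dim M\ge L\cdot C+n(1-g)\ge L\cdot C-ng. \tag{2}$$

A *simultaneous resolution* of a family of projective varieties is a smooth projective family mapping to it, birationally on each fibre. One exists after shrinking the base, by resolution of singularities and generic smoothness.

### Fixed data

Let $F$ be a fibre of $\pi$. Fix an integer $\ell\ge2$ such that $\ell L$ is base point free on $X_\eta$. Fix an ample $\mathbb Q$-divisor $A$ on $X$ such that $L-A$ is ample on $X_\eta$. Finally put
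$$H=L+cF,$$
where the integer $c\ge0$ is so large that the base loci of $\ell H$ and of some multiple of $H-A$ lie in finitely many fibres.

If $W$ is smooth and admissible, $D$ will denote a general member of $|\ell H|$ on $W$. By Bertini's theorem it is smooth outside finitely many fibres.

### Two quoted theorems

**Effective Iitaka fibration** [HX, Theorems 1.3 and 1.4]. *There is a positive multiple $m=m(n,\ell)$ of $\ell$ with the following property. Let $(V,\Delta)$ be a projective klt pair of dimension at most $n$, where $\Delta$ is big and has all coefficients equal to $1/\ell$. If $\kappa(K_V+\Delta)\ge0$, then $|m(K_V+\Delta)|$ is non-empty and defines a map birational to the Iitaka fibration.*

For admissible $W$, put $P_m(W)=h^0(\widetilde W_\eta,m(K_{\widetilde W_\eta}+L))$. Apply the theorem to a very general fibre of $\widetilde W$, with $\Delta=D/\ell$. This gives
$$\kappa_L(W)\le0\iff P_m(W)\le1,\qquad \kappa_L(W)=0\iff P_m(W)=1. \tag{3}$$

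**Semipositivity** [Fuj, Theorem 1.1], after Kawamata, Viehweg and Campana. *Let $W$ be smooth and projective, and let $p:W\to B$ be surjective with connected fibres. Let $\Delta\ge0$ be a $\mathbb Q$-divisor such that $(W,\Delta)$ is log canonical outside finitely many fibres. If $j>0$ is an integer and $j\Delta$ is integral, then every quotient of $p_*\mathcal O_W(j(K_{W/B}+\Delta))$ has non-negative degree.*

The reference assumes that the pair is log canonical everywhere. To reduce to that case, take a log resolution $\rho:W'\to W$. Write $K_{W'}+\Delta'=\rho^*(K_W+\Delta)+E$, with $\Delta',E\ge0$ having no common component, and delete the vertical components of $\Delta'$. The new pair is log canonical. Its direct image is a subsheaf of full rank of the original one, which suffices.

## 3. Sections through many general points

**Lemma 1.** *Let $N$ be a dominant family of sections of a smooth projective $B$-variety $W$ of dimension $r+1$. Then*
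$$\dim N\le -K_{W/B}\cdot C+r.$$
*If $N$ passes through $2g+1$ general points, then its general member is free.*

*Proof.* Suppose that $N$ passes through $k+1$ general points. Let $E$ be the normal bundle of a general member $C$, so $T_CN\subset H^0(E)$. By generic smoothness, $H^0(E)\to\bigoplus_{i=0}^kE|_{b_i}$ is onto for general $b_0,\dots,b_k\in B$. So $E(-b_1-\dots-b_k)$ is generated by global sections at $b_0$. This gives an injection
$$\mathcal O_B(b_1+\dots+b_k)^{\oplus r}\hookrightarrow E$$
with torsion cokernel.

For $k=0$ we get $h^0(E)\le r+\deg E$, which proves the inequality. For $k=2g$ we get $H^1(E(-b))=0$ for all $b\in B$, so $C$ is free. ∎

For an integer $T\ge0$, put
$$s(T)=2m(T+n+c)+2g+2.$$

**Lemma 2.** *Let $W$ be smooth and admissible, and let $N$ be a dominant family of sections with $\dim N\ge L\cdot C-T$. Then*
$$(K_{W/B}+H)\cdot C\le T+n+c. \tag{4}$$
*If $N$ passes through $s(T)$ general points, then $\kappa_L(W)\le0$.*

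*Proof.* Inequality (4) follows from Lemma 1.

Now suppose that $N$ passes through $s=s(T)$ general points and that $\kappa_L(W)\ge1$. Let $\mathcal P=\mathcal O_W(m(K_{W/B}+H))$, and let $\mathcal E$ be its direct image on $B$. By (3), $\mathcal E$ has rank at least 2. By semipositivity with $\Delta=D/\ell$, its quotients have non-negative degree.

Choose general points $w_1,\dots,w_{s-1}\in W$, lying over distinct points $b_1,\dots,b_{s-1}\in B$. The members of $N$ through all the $w_i$ cover a dense open subset of $W$. On a general fibre $W_b$, choose points $w,w'$ of this open set such that $\mathcal E|_b\to\mathcal P|_w\oplus\mathcal P|_{w'}$ is onto. This is possible because $W_b$ is integral and $\mathcal E|_b=H^0(W_b,\mathcal P)$ has dimension at least 2.

Take members $C\ni w$ and $C'\ni w'$, both passing through all the $w_i$. Consider the evaluation map of vector bundles on $B$,
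$$\mathcal E\longrightarrow\mathcal P|_C\oplus\mathcal P|_{C'}.$$
It is surjective at $b$. It is not surjective at any $b_i$, because $C(b_i)=C'(b_i)$. Its image therefore has degree at most
$$2m(T+n+c)-(s-1)<0,$$
a contradiction. ∎

Define
$$k_0=0,\qquad k_{j+1}=k_j+s(T+nk_j),\qquad T'=nk_n .$$
The number $T'$ depends only on $\pi$ and $T$.

**Proposition 3.** *Let $Y$ be smooth and admissible. Let $M$ be a family of sections of $Y$ whose members meet the open set where $Y\to X$ is quasi-finite. Assume that*
$$\dim M\ge L\cdot C-T\qquad\text{and}\qquad\dim M>T'.$$
*After shrinking $M$, there is a smooth surjection $q:M\to Q$ with irreducible fibres $M_t$ and $\dim Q\le T'$, such that for every $t\in Q$:*

- *$M_t$ sweeps out an admissible subvariety $W_t\subset Y$;*
- *$M_t$ passes through $2g+1$ general points of $W_t$;*
- $\kappa_L(W_t)\le0$.

*Proof.* We choose points $b_1,\dots,b_{k_n}\in B$ inductively. Given $b_1,\dots,b_k$, let $\Theta_k(C)\subset T_CM$ be the space of normal vector fields in $T_CM$ that vanish at $b_1,\dots,b_k$. Suppose that these spaces form a subbundle $\Theta_k\subset T_M$, as they do for $k=0$.

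Let $r_k$ be the largest rank of the evaluation maps
$$\Theta_k(C)\to T_{Y/B}|_{C(b)},\qquad (C,b)\in M\times B.$$
Choose a point $b_{k+1}$ at which this rank is attained. Shrink $M$ so that it is attained at $(C,b_{k+1})$ for every $C$. Then $\Theta_{k+1}$ is a subbundle of corank $r_k$ in $\Theta_k$.

The corank of $\Theta_k$ in $T_M$ is at most $nk\le T'<\dim M$. Hence $\Theta_k\ne0$, and
$$n\ge r_0\ge r_1\ge\dots\ge r_{k_n-1}\ge1 .$$
This sequence drops at most $n-1$ times. So it is constant, say equal to $r$, on one of the $n$ blocks $k_j\le i<k_{j+1}$. Put $k=k_j$ and $s=s(T+nk)$.

The map
$$e:M\to Y^k,\qquad C\mapsto(C(b_1),\dots,C(b_k))$$
has $\ker de=\Theta_k$. Let $Q$ be a model of the algebraic closure in $\mathbb C(M)$ of the function field of $\overline{e(M)}$. After shrinking, we obtain a smooth surjection $q:M\to Q$ with irreducible fibres $M_t$ and $T_CM_t=\Theta_k(C)$. In particular $\dim Q\le nk\le T'$.

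The differential of $M_t\times B\to Y$ has maximal rank $r+1$, so $\dim W_t=r+1\ge2$. Since $W_t$ meets the quasi-finite locus of $Y\to X$, it is admissible.

At $(C,b_{k+1},\dots,b_{k+s})$, the differential of $M_t\times B^s\to Y^s$ has rank
$$s+r_k+\dots+r_{k+s-1}=s(r+1)=\dim W_t^s .$$
So $M_t$ passes through $s\ge2g+1$ general points of $W_t$. Also $\dim M_t\ge L\cdot C-(T+nk)$. Lemma 2, applied on a resolution of $W_t$, gives $\kappa_L(W_t)\le0$. ∎

After shrinking $Q$, the $W_t$ are the fibres of a flat family $\mathbf W\to Q$, namely the closure of the image of $M\times B\to Q\times Y$. We record a consequence.

> **(∗)** Let $(\widetilde W_t)$ be any simultaneous resolution of this family over a dense open subset of $Q$. After shrinking $M$, each $C\in M_t$ meets the locus over which $\widetilde W_t\to W_t$ is an isomorphism, and $M_t$ lifts to a family of free sections of $\widetilde W_t$.

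Indeed, after shrinking $M$, the dominant map $M\times B\to\mathbf W$ lifts to the resolution and every member meets the isomorphism locus. Freeness of the lift is an open condition on $M$, and by Lemma 1 it holds somewhere.

## 4. Proof of Theorem 1

**Lemma 4.** *Let $Y$ be a smooth projective variety. Let $Z\subset\operatorname{Hilb}(Y)$ be an irreducible locally closed subvariety parametrizing integral subvarieties, whose universal family $U$ dominates $Y$. Let $V$ be a resolution of a general member. Then*
$$h^0(V,K_V-K_Y|_V)\ge1.$$
*If equality holds, then $U\to Y$ is generically finite.*

*Proof.* The number $h^0$ does not depend on the resolution. Shrink $Z$ to be smooth, take a simultaneous resolution $\widetilde U\to Z$, and let $V$ be its fibre over a general point $z$. Put $e=\dim Y-\dim V$. The exact sequence
$$0\to T_V\to T_{\widetilde U}|_V\to T_zZ\otimes\mathcal O_V\to0$$
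and the differential of $\widetilde U\to Y$ give maps
$$\det T_V\otimes\textstyle\bigwedge^eT_zZ\longrightarrow\bigwedge^{\dim Y}T_{\widetilde U}|_V\longrightarrow\det T_Y|_V .$$
Their composite defines a linear map
$$\theta:\textstyle\bigwedge^eT_zZ\to H^0(V,K_V-K_Y|_V).$$

At a general point $y\in V$, the value of $\theta$ is $\bigwedge^e\nu_y$, where $\nu_y:T_zZ\to T_yY/T_yV$ evaluates normal vector fields at $y$. By generic smoothness $\nu_y$ is onto. Hence $\theta\ne0$.

If $h^0=1$, the functionals $\bigwedge^e\nu_y$ are all proportional. They are the Plücker coordinates of the quotients $\nu_y$, so $\ker\nu_y$ does not depend on the general point $y$. A vector in this kernel is an element of
$$T_zZ\subset\operatorname{Hom}(\mathcal I_{U_z},\mathcal O_{U_z})$$
that vanishes generically on $U_z$. It is zero because $U_z$ is integral. Thus $\dim Z=e$ and $\dim U=\dim Y$. ∎

Suppose now that the family $M$ in Proposition 3 is dominant. For general $(t,b)\in Q\times B$, the fibre $W_{t,b}$ of $W_t$ over $b$ is integral. These fibres define a rational map $Q\times B\dashrightarrow\operatorname{Hilb}(Y)$. Let $Z$ be a sufficiently small dense open subset of the closure of its image, and let $U\to Z$ be the universal family.

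Each member lies in a fibre of $Y\to B$, so $Z$ is a $B$-variety. The evaluation map factors as
$$M\times B\dashrightarrow U\longrightarrow Y,\qquad (C,b)\mapsto\big([W_{q(C),b}],\,C(b)\big)\mapsto C(b). \tag{5}$$
In particular $U$ dominates $Y$.

**Proposition 5.** *In this situation $a(Y)\ge1$. If $Y$ also dominates $X$, then $a(Y)=1$, we have $\kappa_L(W_t)=0$ for general $t$, and $U\to Y$ is generically finite.*

*Proof.* Take $t$ general and then $b$ very general. Let $V$ be a resolution of $W_{t,b}$. Then $\dim V\ge1$ and
$$\kappa(K_V+L)=\kappa_L(W_t)\le0 .$$
Write
$$K_V+L=(K_V-K_Y|_V)+(K_Y+L)|_V. \tag{6}$$
By Lemma 4, the first summand is linearly equivalent to an effective divisor.

If $a(Y)<1$, then $K_Y+L$ is big on $Y_\eta$. So, up to vertical divisors, it is $\mathbb Q$-linearly equivalent to an ample divisor plus an effective divisor. Since $W_{t,b}$ passes through a general point of $Y$, the second summand of (6) is then big. This makes $K_V+L$ big, a contradiction.

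If $Y$ dominates $X$, then up to vertical divisors $K_Y+L$ is linearly equivalent to the ramification divisor of $Y\to X$. Hence $a(Y)\le1$, and both summands of (6) are effective. It follows that $\kappa(K_V+L)=0$ and $h^0(K_V-K_Y|_V)=1$. By Lemma 4, $U\to Y$ is generically finite. ∎

*Proof of Theorem 1.* Take
$$T=ng,\qquad T_0=T',\qquad \xi=T_0+ng+1.$$
By (2), $M$ satisfies both dimension inequalities of Proposition 3. In either case of the theorem, let $Y$ be a resolution of $\mathcal Y$. After shrinking, $M$ is a dominant family of sections of $Y$, and Propositions 3 and 5 apply. This proves part 1, and the equality $a(\mathcal Y)=1$ in part 2.

In part 2, the map $U\to Y$ is generically finite. So the first map in (5) is dominant, and
$$\mathbb C(Y)\subset\mathbb C(U)\subset\mathbb C(M\times B).$$
By the definition of $\mathcal Y$, the field $\mathbb C(Y)$ is algebraically closed in $\mathbb C(M\times B)$. Therefore $U\to Y$ is birational.

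Let $\mathcal Z$ be a normal projective model of $Z$ over $B$, and define
$$\phi:\mathcal Y\dashrightarrow U\dashrightarrow\mathcal Z .$$
Viewed on $Y$, its general fibres are the irreducible varieties $W_{t,b}$.

If $\dim\mathcal Z=1$, then $W_t=Y$. In that case $M$ passes through $2g+1$ general points of $Y$, and hence of $X$. By Lemma 1 its general member is free in $X$, contrary to assumption. So $\dim\mathcal Z\ge2$.

Let $C'$ be general and put $t=q(C')$. By (5), $\phi(C')$ is the section $b\mapsto[W_{t,b}]$. Hence $\mathcal W'$ is the birational image of $W_t$ in $\mathcal Y$. Take $\mathcal W=\widetilde W_t$ as in (∗). The inverse of $\mathcal W\to\mathcal W'$ is defined at a general point of $C'$.

Proposition 5 and (1) give (a) and (b). Statement (∗) gives (c). It also shows that the locus in (d) contains $M_t$, which has codimension $\dim Q\le T_0$. ∎

## 5. Proof of Theorem 2

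We use three more published results.

- **Minimal models** [BCHM]. A projective klt pair $(V,\Delta)$ with $\Delta$ a big $\mathbb Q$-divisor and $K_V+\Delta$ pseudo-effective has a minimal model $(V',\Delta')$ with $K_{V'}+\Delta'$ semiample. In particular, $a(W)\le1$ implies $\kappa_L(W)\ge0$.
- **Volume bound** [HMX, Theorem B]. There is $v=v(n,\ell)$ such that $\operatorname{vol}(\Delta')\le v$ for every projective klt pair $(V',\Delta')$ of dimension at most $n$ with $K_{V'}+\Delta'\equiv0$ and all coefficients of $\Delta'$ equal to $1/\ell$.
- **Subvarieties with larger Fujita invariant** [HJ, Theorem 1.1]. On a smooth uniruled projective variety with a big and semiample divisor, all subvarieties with strictly larger Fujita invariant lie in one proper closed subset. (The proof of this result does use Birkar's work on Fano varieties.)

Apply the last result to the geometric generic fibre of $\pi$, whose ground field is abstractly isomorphic to $\mathbb C$. We obtain a closed set $\mathcal V\subsetneq X$ containing every admissible subvariety $W\subset X$ with $a(W)>1$.

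Subvarieties of $X$ of bounded $A$-degree are parametrized by a subscheme of finite type of $\operatorname{Hilb}(X)$. By Noetherian induction, this subscheme has a finite stratification by smooth irreducible varieties, each carrying a simultaneous resolution of the universal family.

**Lemma 6.** *For each $T$ there is a constant $\delta$ with the following property. Let $W\subset X$ be admissible with $\kappa_L(W)=0$, and suppose it is swept out by a family $N$ with $\dim N\ge L\cdot C-T$. Then $A^{\dim W}\cdot W\le\delta$.*

*Proof.* Write $\dim W=r+1$.

*The fibres have bounded degree.* Let $V$ be a very general fibre of a resolution of $W$. The pair $(V,D|_V/\ell)$ has Kodaira dimension $0$. So its minimal model $(V',\Delta')$ has $K_{V'}+\Delta'\sim_{\mathbb Q}0$. Volume does not decrease under push-forward by a birational contraction, so
$$A^r\cdot V\le L^r\cdot V=\operatorname{vol}(D|_V/\ell)\le\operatorname{vol}(\Delta')\le v .$$

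*Multiplicities on the fibres are bounded.* Stratify the subvarieties of degree at most $v$ as above. The map $b\mapsto[W_b]$ sends a dense open subset of $B$ into one stratum. Pull back its simultaneous resolution and compactify. This gives a resolution $\widetilde W\to W$ whose general fibres $V$ belong to one of finitely many fixed smooth families.

Fix a relatively very ample divisor $\Lambda$ on each of these families. There is an integer $\mu\ge1$, independent of $W$, with $L\cdot\Lambda^{r-1}\cdot V\le\mu$. Hence every effective $\mathbb Q$-divisor on $V$ that is numerically equivalent to $L$ has multiplicity at most $\mu$ at every point.

*The total degree is bounded.* Let $\lambda>0$ be a rational number with
$$A^{r+1}\cdot W>(r+1)v\lambda .$$
By Siu's criterion [Laz, Theorem 2.2.15], $A-\lambda F$ is big on $\widetilde W$. Since $H-A$ is $\mathbb Q$-effective there, $H-\lambda F\sim_{\mathbb Q}G$ for some $G\ge0$. Put $\varepsilon=1/(2\mu)$ and
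$$\Delta=\varepsilon G+(1-\varepsilon)D/\ell\ \sim_{\mathbb Q}\ H-\varepsilon\lambda F .$$
Outside finitely many fibres, $\Delta$ has multiplicity less than $\frac12+\frac12$ at every point. So $(\widetilde W,\Delta)$ is klt there [Laz, Proposition 9.5.13].

For sufficiently divisible $j$, the direct image on $B$ of $\mathcal O(j(K_{\widetilde W/B}+\Delta))$ is non-zero, because $\kappa_L(W)=0$. Evaluation along a general $C\in N$ is a non-zero map from it to a line bundle of degree $j(K_{\widetilde W/B}+\Delta)\cdot C$. Semipositivity and (4) give
$$0\le(K_{\widetilde W/B}+\Delta)\cdot C\le T+n+c-\varepsilon\lambda .$$
So we can take $\delta=2\mu(n+1)v(T+n+c)$. ∎

*Proof of Theorem 2, part 2.* Keep $\xi$ and $T_0$ from §4. Let $\delta$ be given by Lemma 6 for $T=ng+T_0$.

Stratify the subvarieties $W\subsetneq X$ of dimension at least 2 and degree at most $\delta$ that dominate $B$. By generic base change and Noetherian induction, we may assume that $h^0(\widetilde W_\eta,\mathcal O)$ and $h^0(\widetilde W_\eta,m(K_{\widetilde W_\eta}+L))$ are constant on each stratum. Keep the strata $S_i$ on which both numbers are 1, and let $\mathfrak Y_i\to S_i$ be their simultaneous resolutions.

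By (3), the retained subvarieties are exactly those that are admissible and have $\kappa_L=0$. By (1), they have $a=1$. The fibres of the finitely many families $\mathfrak Y_i\to S_i$ form our bounded family $(\mathcal Y_\sigma)$.

Let $M$ be a component of non-free sections with $L\cdot C\ge\xi$ whose general member is not contained in $\mathcal V$. Apply Proposition 3 with $Y=X$ and $T=ng$, and let $t$ be general. By Lemma 1, $W_t\ne X$. Since $W_t\not\subset\mathcal V$, we have $a(W_t)\le1$. Hence $\kappa_L(W_t)\ge0$, and so $\kappa_L(W_t)=0$. By Lemma 6, $W_t$ has degree at most $\delta$.

Thus $t\mapsto[W_t]$ maps a dense open subset of $Q$ into one $S_i$. Apply (∗) to the pull-back of $\mathfrak Y_i$. It shows that a general $C\in M$ is the image of a free section $C'$ of a fibre of $\mathfrak Y_i\to S_i$. ∎

*Proof of Theorem 2, part 1.* Let $M$ be a non-dominant component. Its general member is non-free, since the deformations of a free section dominate $X$.

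Suppose that $L\cdot C\ge\xi$ and that the general member of $M$ is not contained in $\mathcal V$. Take a general $C\in M$, lying on no other component, and let $C'\subset\mathfrak Y_i$ be as in part 2.

The normal bundle of $C'$ in its fibre has $H^1=0$. So the relative space of sections is smooth over $S_i$ at $C'$ [Kol96, §I.2]. The normal bundle is also globally generated, so the deformations of $C'$ dominate $\mathfrak Y_i$. Their images in $X$ form an irreducible family containing $C$, so they belong to $M$. As $M$ is non-dominant, $\mathfrak Y_i$ does not dominate $X$. The closure of its image contains the general member of $M$, and hence every member.

Finally, sections with $L\cdot C<\xi$ satisfy $A\cdot C\le H\cdot C<\xi+c$, so they form finitely many components. Take $\mathcal R$ to be the union of $\mathcal V$, the closures of the images of the non-dominant $\mathfrak Y_i$, and the subvarieties swept out by the non-dominant components with $L\cdot C<\xi$. ∎
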